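\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Inverse theorems for orthogonal tensor decomposition]{Inverse theorems
for orthogonal and unitary tensor decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orthogonally decomposable tensors are those that have a singular value
decomposition. They form a variety of small dimension, with known equations.
We show that they nevertheless account for all well-conditioned tensors of order
at least four whose flattenings have small rank. If every flattening has
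operator norm at most $1$ and nuclear norm at most $n$, then the tensor is within
distance $\sqrt{\delta n}$ of a sum of boundedly many orthogonally decomposable
tensors with at most $n$ terms each. The bound depends only on $\delta$ and the
order. Thus matrix ranks control approximate tensor rank, with no loss depending
on the dimension.

In order three this is false, and we find that the dividing line is planarity.
The invariant attached to a $3$-connected cubic graph forces correlation with an
orthogonally decomposable tensor, whenever it attains a fixed fraction of its
maximum, if and only if the graph is non-planar. In particular, the cubic
semi-associativity equations of Boralevi, Draisma, Horobe\c{t} and Robeva retain
their force when they hold only to one percent, while the quadratic
associativity equations do not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

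The singular value decomposition writes a matrix of rank $n$ as a sum of $n$
terms of rank one, with orthogonal row spaces and orthogonal column spaces. For a
tensor $T\in V_1\otimes\cdots\otimes V_d$, where the $V_j$ are finite-dimensional
inner product spaces over $K\in\{\RR,\CC\}$, the analogous expression is
\[ T=\sum_{i=1}^r v_{i1}\otimes\cdots\otimes v_{id}, \qquad
v_{1j},\ldots,v_{rj}\ \text{pairwise orthogonal for each } j. \]
Such a tensor is called \emph{odeco} if $K=\RR$ and \emph{udeco} if $K=\CC$.
Boralevi, Draisma, Horobe\c{t} and Robeva \cite{BDHR} showed how to recognise
these tensors. In order three, an algebra attached to $T$ has to satisfy a form of
associativity. In higher order, it suffices to examine the tensors obtained by
grouping factors.

These criteria are exact. Here we ask for \emph{inverse theorems}, in the sense of
additive combinatorics. Suppose that $T$ resembles an odeco tensor only up to a
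constant factor, say $100$, while the dimensions are arbitrarily large. Must
odeco tensors be the reason?

For a non-empty proper subset $S$ of the factors, the \emph{flattening} $T_S$ is
$T$ regarded as a matrix whose rows are indexed by the factors in $S$. We write
$(\cdot|\cdot)$ and $\|\cdot\|$ for the Euclidean inner product and norm, and
$\|\cdot\|_1$ for the nuclear norm of a matrix, the sum of its singular values.

\begin{de}
A tensor of order at least two is \emph{contractive} if all its flattenings have
operator norm at most $1$. It is \emph{$n$-thin} if, in addition, they all have
nuclear norm at most $n$.
\end{de}

For instance, a contractive tensor whose flattenings have rank at most $n$ is
$n$-thin. An $n$-thin tensor has $\|T\|^2\le n$, and an odeco or udeco tensor with
$n$ terms of norm one attains this bound.

\begin{de}
A \emph{$c$-diagonal of length $r$} of $T$ consists of orthonormal vectors
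$v_{1j},\ldots,v_{rj}\in V_j$, for each $j$, such that
$|(T|v_{i1}\otimes\cdots\otimes v_{id})|\ge c$ for all $i$.
\end{de}

If $r\ge a\|T\|^2$, a $c$-diagonal gives a nonzero odeco or udeco tensor $S$ with
$|(T|S)|\ge c\sqrt a\,\|T\|\|S\|$.

Throughout, $0<\delta\le 1/2$, and $\gamma>0$ is fixed and arbitrarily small. The
letter $C$ denotes positive constants that depend only on $d$ and $\gamma$, and
$c(\delta)$ denotes a quantity of the form
\[ c(\delta)=\exp\bigl(-C\log^{1+\gamma}(1/\delta)\bigr). \]
Both may change from one occurrence to the next.

\begin{thm}[Main Theorem]\label{thm:Main}
Let $d\ge4$ and $n\ge1$, and let $T\in V_1\otimes\cdots\otimes V_d$ be $n$-thin.
\begin{enumerate}
\item There are $q\le\exp(\delta^{-C})$ odeco/udeco tensors $S_1,\ldots,S_q$, each
having at most $n$ terms, all of norm at most $1$, such that
\[ \|T-(S_1+\cdots+S_q)\|^2\le\delta n. \]
\item If $\|T\|^2\ge\delta n$, then $T$ has a $c(\delta)$-diagonal of length at
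least $\delta n/(2d)$.
\end{enumerate}
\end{thm}

In terms of rank, this says the following. Let $d\ge4$ and $0<\epsilon<1$. If each
flattening of $T$ has rank at most $n$ and operator norm at most
$\kappa\|T\|/\sqrt n$, then $T$ is within $\epsilon\|T\|$ of a tensor of rank at most
$\exp((2\kappa/\epsilon)^C)\,n$.

In order three the flattenings carry too little information, and we use
polynomial invariants instead. Let $G$ be a cubic graph. Fix orthonormal bases,
place $T$ or $\ol T$ at each vertex, and match the three factors with the three
edges there, so that each edge joins factors of equal dimension. Summing over the
indices on all edges gives a number $Z_G(T)$. The next theorem holds for every
choice made in this construction.

\begin{thm}\label{thm:Planar}
Let $G$ be a $3$-connected cubic graph. Every contractive tensor $T$ of order
three satisfies $|Z_G(T)|\le\|T\|^2$.
\begin{enumerate}
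\item If $G$ is non-planar, and $T\neq0$ is contractive with
$|Z_G(T)|\ge\delta\|T\|^2$, then $T$ has a $c(\delta)$-diagonal of length at least
$\delta^2\|T\|^2/192$. The constants do not depend on $G$.
\item If $G$ is planar with $e$ edges, then for every $\epsilon>0$ there is a
real, symmetric, contractive tensor $T\ne0$ that has $Z_G(T)\ge2^{-e}\|T\|^2$ and
has no $\epsilon$-diagonal even of length one.
\end{enumerate}
\end{thm}

To compare this with \cite{BDHR}, let $T_a$ be the matrix slices of $T$. The first
semi-associativity identity there reads $T_aT_b^*T_c=T_cT_b^*T_a$. The inner
product of its two sides is
\[ \sum_{a,b,c}\tr(T_aT_b^*T_cT_a^*T_bT_c^*)=Z_{K_{3,3}}(T), \]
so (1) applies. For real symmetric $T$, associativity reads $T_aT_b=T_bT_a$, and
the inner product of the two sides is $Z_{K_4}(T)$, so (2) applies. Although the
quadrics characterise odeco tensors exactly, it is the cubics that remain
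effective under large errors.

Finally, there is a single polynomial that detects long diagonals in both
directions. Place $T$ at the even vertices of the cube $\{0,1\}^d$ and $\ol T$ at
the odd ones, contract the $j$-th factors along the edges in direction $j$, and
call the result $Q(T)$. For a matrix, $Q(T)$ is the sum of the fourth powers of the
singular values.

\begin{thm}\label{thm:Cube}
Let $T\ne0$ be contractive of order $d\ge4$. Then $0\le Q(T)\le\|T\|^2$. If $T$ has
a $c$-diagonal of length $r$, then $Q(T)\ge c^{2^d}r$. Conversely, if
$Q(T)\ge\delta\|T\|^2$, then $T$ has an $\exp(-\delta^{-C})$-diagonal of length at
least $\delta^2\|T\|^2/(4d)$.
\end{thm}

\begin{re}
We comment on the hypotheses and the bounds.
\begin{enumerate}
\item Both parts of the Main Theorem and the converse in Theorem~\ref{thm:Cube}
fail for $d=3$, by the tensors $T_m$ of Section~\ref{sec:Three}. The tensors
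$T_m\otimes v$ show that, for $d=4$, bounds on the ranks and nuclear norms alone
do not suffice either.
\item In part (2), $c(\delta)$ cannot exceed $\delta$. Indeed, if $I_m$ is the
identity matrix, then the order-four tensor $I_m\otimes I_m/m$ is $m$-thin, has norm
$1$, and has inner product at most $1/m$ with every unit product tensor. So the
bound is optimal apart from the constant and the $\gamma$ in the exponent.
\item If $T$ is symmetric or alternating, then the $S_i$ can be taken
symmetrically or alternatingly odeco/udeco in the sense of \cite{BDHR}; see
Remark~\ref{re:Six}.
\end{enumerate}
\end{re}

Section~\ref{sec:Background} contains elementary estimates and a discussion of
earlier work. The heart of the paper is Section~\ref{sec:Four}, on order four.
There we assemble many copies of the tensor into a network, and turn a rare
coincidence between two copies of that network into a product vector.
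Section~\ref{sec:Higher} deduces the Main Theorem, and
Section~\ref{sec:Invariants} deduces Theorems~\ref{thm:Planar}
and~\ref{thm:Cube}. Section~\ref{sec:Concluding} lists what remains open.

\section{Background}\label{sec:Background}

We fix orthonormal bases, regard tensors as complex arrays, and call their
factors \emph{legs}. If $F$ and $G$ share a set $E$ of legs, then the \emph{gluing}
$F*_EG$ is obtained by summing over the indices in $E$. Likewise $F(v)$, $F(v,w)$,
and so on, denote contractions of specified legs with vectors. The
\emph{marginal} of $F$ on $E$ is $F_EF_E^*$. The \emph{spectral norm} $\|F\|_\sigma$ is
the maximum of $|F(v_1,\ldots,v_d)|$ over complex unit vectors. Merging legs, or
applying a map of operator norm at most $1$ to one leg, preserves contractivity
and thinness. All projections are orthogonal.

\begin{lm}\label{lm:Glue}
Let $E$ be a non-empty set of common legs of $F$ and $G$.
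\begin{enumerate}
\item If $G$ is contractive and has a leg outside $E$, then $\|F*_EG\|\le\|F\|$.
\item If $F$ and $G$ are contractive and both have legs outside $E$, then $F*_EG$ is
contractive.
\item If $F$ and $G$ are contractive with legs $i,e,b$ and $e,j,b'$, then $F*_eG$,
with $b$ and $b'$ merged, has spectral norm at most $\|F\|_\sigma$.
\item If $F\neq0$ has a leg outside $E$, then
$\|F*_E\ol F\|^2=\tr (F_EF_E^*)^2\ge\|F\|^6/\|F_E\|_1^2$.
\end{enumerate}
\end{lm}

\begin{proof}
In (1), a flattening of $G$ is applied to the legs $E$ of $F$. For (2), divide the
legs of $F*_EG$ into two non-empty sets, inputs and outputs. After interchanging
$F$ and $G$ if necessary, $F$ has an input and $G$ has an output. Declare the legs in
$E$ to be outputs of $F$ and inputs of $G$. The flattening is then the product of a
flattening of $F$ and one of $G$, each tensored with an identity. In (3), for unit
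vectors $v,w$ on $i,j$, the matrix $F(v)$ has operator norm at most $\|F\|_\sigma$,
and $\|G(w)\|\le1$. Part (4) is H\"older's inequality
$(\sum s_i^2)^3\le(\sum s_i)^2\sum s_i^4$ for the singular values of $F_E$.
\end{proof}

Call $P=P_1\otimes\cdots\otimes P_d$ an \emph{$s$-restriction} if each $P_j$ is a
projection of corank at most $s$. Since
$\|T-PT\|^2\le\sum_j\|(1-P_j)T\|^2$, a contractive $T$ satisfies
\begin{equation}\label{eq:Restrict}
\|T\|^2-\|PT\|^2=\|T-PT\|^2\le ds.
\end{equation}

\begin{lm}\label{lm:Greedy}
If $\|PT\|_\sigma\ge c>0$ for all $s$-restrictions $P$, then $T$ has a
$2^{-d}c$-diagonal over $K$ of length $\lfloor s\rfloor+1$.
\end{lm}

\begin{proof}
Having chosen $i\le s$ terms, let $P_j$ project onto the orthogonal complement of
the vectors chosen in $V_j$. Take the next term to be a product vector, with
factors in the images of the $P_j$, at which $\|PT\|_\sigma$ is attained. If $K=\RR$,
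expanding into real and imaginary parts gives real unit vectors at the cost of a
factor of at most $2^d$.
\end{proof}

The next lemma says that orthogonality in two legs of a thin tensor makes the
other legs almost factorise.

\begin{lm}\label{lm:Pinch}
Let $F$ be $n$-thin, with legs $1,\ldots,m$, where $m\ge2$, two more legs $a,b$, and
possibly one further leg $w$. Let $a_1,\ldots,a_r$ and $b_1,\ldots,b_r$ be
orthonormal systems, let the $w_i$ be unit vectors, and put $E_i=F(a_i,b_i,w_i)$.
Suppose that $|(E_i|R_i)|\ge c>0$ for all $i$, where $\|R_i\|\le1$. Then for some $i$,
\[ \|R_i\|_\sigma\ge\frac c2\Bigl(\frac{cr}{2mn}\Bigr)^m. \]
\end{lm}

\begin{proof}
For $l\le m$, the matrices $(E_i)_{\{l\}}$ are blocks of $F_{\{l,a\}}$ in mutually
orthogonal spaces of rows and of columns. So their nuclear norms add up to at most
$n$, and some $i$ has $\sum_l\|(E_i)_{\{l\}}\|_1\le B:=mn/r$. Let $P_l$ project onto
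the left singular vectors of $(E_i)_{\{l\}}$ with singular value at least
$c^2/(4B)$, and let $P=\bigotimes_lP_l$. Each $P_l$ has rank at most $4B^2/c^2$, and
$\|E_i-PE_i\|^2\le c^2/4$. As $\|E_i\|\le1$, we get $\|PR_i\|\ge c/2$. So in a
product basis of the image of $P$, some entry of $PR_i$ has modulus at least
$(c/2)(c/2B)^m$.
\end{proof}

We now turn to earlier work. Equations for odeco tensors were proposed by Robeva
\cite{Rob} and proved sufficient over $\RR$ in \cite{BDHR}; the complex Zariski
closure is more delicate \cite{Koi,BDS}. Our Main Theorem may be seen as an
inverse-theorem counterpart of the flattening criterion in
\cite[Section~4]{BDHR}, which also needs $d\ge4$, although the proofs are
unrelated. The perturbation theory of \cite{AGHKT,MHG,AY} starts from a tensor
already known to be near an odeco tensor. The comparisons of tensor ranks and
norms with those of flattenings in \cite{FL,Hu,JMZ,WDFS} hold for all tensors, but
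lose powers of the dimensions or multilinear ranks. In the exact setting there are
general limits to what ranks of matrices can say about tensor rank \cite{Buc}.

Dimension-free stability under \emph{small} errors is known for $C^*$-algebras, by
work of Kitaev \cite{Kit}. Gowers and Long \cite{GL} treat binary operations on
sets that are associative one percent of the time. Their methods use the elements
of the set, whereas our problem is to find a distinguished basis at all. In
quantum information theory, udeco tensors are generalised GHZ states,
$Z_{K_{3,3}}$ is Kempe's invariant \cite{Kem}, and $Q$ defines the second R\'enyi
multi-entropy \cite{GKS}. For the special class of stabiliser states, Nezami and
Walter \cite{NW} showed that Kempe's invariant, together with the entropies,
determines the GHZ content. The polynomial $Q$ is also an analogue of the Gowers
norms \cite{Gow}. Theorem~\ref{thm:Planar}(2) is the familiar dominance of planar
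diagrams in matrix models \cite{tH}; the new assertion is (1).

Three ideas in the proof are borrowed. Lemma~\ref{lm:KS} is an operator version of
the second-moment computation of Kesten and Stigum \cite{KS}, as used for
broadcasting on trees in \cite{EKPS}; quantum broadcasting on trees is studied in
\cite{FC}. The lemma acts as a robust no-broadcasting theorem \cite{BCFJS}, and
replaces de Finetti theorems such as \cite{BCY}, whose errors grow with the
dimension. The extremal choice in Proposition~\ref{prop:Grid} is in the spirit of
Petridis \cite{Pet}. The last step in the proof of the Main Theorem is Maurey's
sampling argument \cite{Pis}.

\section{Tensors of order four}\label{sec:Four}

For $M$ of order four, let $\mu(M)$ be the maximum of $\|M(v,w)\|$ over all pairs of
distinct legs and all unit vectors $v,w$ on them. This section proves the following
statement.

\begin{prop}\label{prop:Core}
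If $M$ is $n$-thin of order four and $\|M\|^2\ge\delta n>0$, then
$\mu(M)\ge c(\delta)$.
\end{prop}

\subsection{Split tensors}

We need a form of thinness that survives gluing and keeps track of $\mu$.

\begin{de}
A tensor is \emph{$(n,\epsilon)$-split} if, for each non-empty proper set $S$ of its
legs, it can be written as $U*_bV$, where $U$ has legs $S\cup\{b\}$ and $V$ has $b$ and
the remaining legs, such that $U$ and $V$ are contractive,
$\|U\|^2,\|V\|^2\le n$, and $\|U\|_\sigma\le\epsilon$ if $|S|=2$. We call this
\emph{splitting off} $S$, and we call $b$ the \emph{bond}.
\end{de}

An $(n,\epsilon)$-split tensor is $n$-thin, by Lemma~\ref{lm:Glue}(2) and the
inequality $\|UV\|_1\le\|U\|\|V\|$. In order four there is an approximate converse.

\begin{lm}\label{lm:Trim}
Let $M$ be $n$-thin of order four and let $0<\eta<1$. There are projections $P_i$ of
rank at most $n/\eta$ such that $M'=(P_1\otimes\cdots\otimes P_4)M$ satisfies
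$\|M-M'\|^2\le16\eta n$, and $\eta M'$ is $(n/\eta,\sqrt{\mu(M)})$-split.
\end{lm}

\begin{proof}
First restrict each leg $i$ to the span of the left singular vectors of $M_{\{i\}}$
with singular value at least $\eta$. These spaces have dimension at most $n/\eta$,
and the squared norm drops by at most $4\eta n$. Call the result $N$.

For each pair $\{i,j\}$, let $D_{ij}$ be the square root of the marginal of $N$ on
that pair. It has operator norm at most $1$ and trace at most $n$. The singular value
decomposition gives $N=U_{ij}*_bU_{kl}$, where $\{k,l\}$ is the complementary pair
and $U_{ij}$ has marginal $D_{ij}$ on $\{i,j\}$. For unit vectors $v,w$,
\[ \|U_{ij}(\ol v,\ol w)\|^2=(D_{ij}(v\otimes w)|v\otimes w)
\le\|N(\ol v,\ol w)\|\le\mu(M). \]
The sum of partial traces $\sum_{j\ne i}\tr_jD_{ij}$ has trace at most $3n$. Restrict
leg $i$ further, to the span of the eigenvectors of this sum with eigenvalue at most
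$1/\eta$. This defines $P_i$. It removes at most $3\eta n$ dimensions from each leg,
and so at most $12\eta n$ from the squared norm, by \eqref{eq:Restrict}. The tensors
$\sqrt\eta\,(P_i\otimes P_j)U_{ij}$ are now contractive, and they split off the pairs
from $\eta M'$. To separate one leg $i$ from the other three, use the factors $P_i$
and $\eta M'$.
\end{proof}

\begin{lm}\label{lm:Closure}
Let $F$ be $(n,\epsilon)$-split, let $|E|\ge2$, and suppose that $F$ and $G$ both have
legs outside $E$. If $G$ is $(n,\epsilon)$-split, then so is $F*_EG$. If $G$ is
$n$-thin, then so is $F*_EG$.
\end{lm}

\begin{proof}
Suppose that $G$ is split. If $S$ consists of legs of $F$, split it off as $F=U*_bV$
and use the factors $U$ and $V*_EG$. The same works if $S$ consists of legs of $G$.
Otherwise $S=S_F\cup S_G$ with both parts non-empty. Choose $e\in E$, and split off
$S_F\cup\{e\}$ and $S_G\cup\{e\}$ as $F=U*_bV$ and $G=U'*_{b'}V'$. Use the factors
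\[ U*_eU'\quad\text{and}\quad V*_{E\setminus\{e\}}V', \]
with $b,b'$ merged. Since $E\setminus\{e\}\neq\emptyset$, Lemma~\ref{lm:Glue}(1)--(3)
gives all the required properties.

If $G$ is only thin, factor it by the singular value decomposition into factors of
squared norm at most $n$. In each gluing above, the constituent that comes from $F$
is contractive and keeps a leg. So the resulting factors still have squared norm
at most $n$, by Lemma~\ref{lm:Glue}(1). This bounds the nuclear norms, and
Lemma~\ref{lm:Glue}(2) gives contractivity.
\end{proof}

Gluing tensors of order four along two legs does not increase the order. The next
lemma produces a fifth leg.

\begin{lm}\label{lm:Five}
Let $M$ be $(n,\epsilon)$-split, with legs $1,2,3,4$. There is an
$(n,\epsilon)$-split tensor $\Theta$ of order five, having $1$ and $2$ among its legs,
such that every projection $\Pi$ on $V_1\otimes V_2$ satisfies
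\[ \|\Pi\Theta\|^2/n\ge(\|\Pi M\|^2/n)^6. \]
\end{lm}

\begin{proof}
Write $M=U*_bV$, where $U$ has legs $1,3,b$ and $V$ has legs $2,4,b$. Put
$Z=M*_4\ol V$ and $\Theta=Z*_{\{3,b\}}\ol Z$. Thus $\Theta$ consists of $M$ and $\ol M$,
with their third legs joined directly and their fourth legs joined through
$Y=\ol V*_bV$. Merge the two remaining legs of $Y$ into a single leg $y$. Then $Y$ is
contractive of order three, and $\Theta$ has order five.

A set $S$ that does not contain $y$ is split off as in Lemma~\ref{lm:Closure}, with
$e=3$ and with $Y$ included in the second factor. By taking complements we also get
factorisations for sets containing $y$, so only the spectral bound for $S=\{y,i\}$
remains. Say $i$ is a leg of $M$. Split off $\{i,4\}$ as $M=U'*V'$, and use the factors
$U'*_4Y$ and $V'*_3\ol M$. Lemma~\ref{lm:Glue}(3) applies to the first.

Now regard $Z'=\Pi Z$ as a matrix with columns indexed by $\{3,b\}$, and $\ol U$ as a
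matrix with rows indexed by $\{3,b\}$. Then $Z'\ol U=(\Pi M)*_{\{3,4\}}\ol M$. By
Lemma~\ref{lm:Glue}(4) for $\Pi M$ and the Cauchy--Schwarz inequality,
\[ \|\Pi M\|^6/n^2\le\|Z'\ol U\|^2\le\|Z'Z'^*\|\,\|\ol U\,\ol U^*\|
\le\|\Pi\Theta\|\sqrt n. \qedhere \]
\end{proof}

\subsection{Rare coincidences}

This subsection supplies the product vectors. A \emph{state} is a positive
semidefinite operator of trace one. A \emph{measurement} is a finite family of
positive semidefinite operators with sum $I$.

Let $\rho$ be a permutation-invariant state on $H^{\otimes3}$, with marginal $\sigma$
on each factor. After replacing $H$ by the support of $\sigma$, the formula
$\langle x,y\rangle_\sigma=\tr(\sigma^{1/2}x\sigma^{1/2}y)$ defines a real inner
product on the Hermitian operators on $H$. Choose an orthonormal basis $(x_a)$ that
diagonalises the symmetric form $\tr\rho(x\otimes y\otimes I)$, with eigenvalues
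$\lambda_a$. Call $a$ \emph{good} if $|\lambda_a|\ge4/5$.

\begin{lm}\label{lm:KS}
We have $|\lambda_a|\le1$ for all $a$. Moreover, on some finite probability space
there are a random state $\sigma_z$ on $H$ and real random variables $f_a(z)$, for good
$a$, such that
\[ \EE\,\sigma_z=\sigma,\qquad
\EE\,f_a\tr(\sigma_zy)=\langle x_a,y\rangle_\sigma\ \text{ for all Hermitian }y,
\qquad (\EE f_af_b)_{a,b}\le3I. \]
\end{lm}

\begin{proof}
For an operator $Y$ on $H\otimes H$, put
$\Psi(Y)=\sigma^{-1/2}\tr_{23}(\rho(I\otimes Y))\sigma^{-1/2}$. This map is positive
and unital. It satisfies $\tr\sigma\Psi(Y)=\tr\rho(I\otimes Y)$ and
\[ \Psi(x_a\otimes I)=\Psi(I\otimes x_a)=\lambda_ax_a. \]
A positive unital map does not increase the operator norm of a Hermitian operator,
so $|\lambda_a|\le1$.

Start with a measurement $(E_z)$ that spans the Hermitian operators, and choose real
$f_a$ with $\sum_zf_a(z)E_z=x_a$. Give the outcome $z$ probability $\tr\sigma E_z$, and
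let $\Gamma_{ab}=\EE f_af_b$. Define a new measurement and new functions by
\[ E'_{z,w}=\Psi(E_z\otimes E_w),\qquad f'_a(z,w)=\frac{f_a(z)+f_a(w)}{2\lambda_a}. \]
Again $\sum f'_aE'=x_a$. The outcome $(z,w)$ has probability
$\tr\rho(I\otimes E_z\otimes E_w)$, so
\[ \Gamma'_{ab}=\frac{\Gamma_{ab}+\lambda_a\mathbf 1_{a=b}}{2\lambda_a\lambda_b}. \]
Here $|2\lambda_a\lambda_b|\ge32/25>1$. Under iteration, $\Gamma$ therefore converges
to the diagonal matrix with entries $\lambda_a/(2\lambda_a^2-1)\le20/7$. Stop when
$\Gamma\le3I$, discard outcomes of probability zero, and put
$\sigma_z=\sigma^{1/2}E_z\sigma^{1/2}/\tr\sigma E_z$.
\end{proof}

The number of iterations depends on the dimension, but the conclusion does not.

\begin{prop}\label{prop:Rare}
There is an absolute constant $m_0$ with the following property. Let $m\ge m_0$, let
$\alpha$ and $\alpha'$ be states on $\bigotimes_{j=1}^mH_j$ and
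$\bigotimes_{j=1}^mH'_j$, and let $\pi_j$ be a projection on $H_j\otimes H'_j$. Regard
the sum $N=\sum_j\pi_j$ of commuting projections as a random variable in the state
$\alpha\otimes\alpha'$. If
\[ \PP(N\ge m/4)\ge e^{-\sqrt m/40}\,\PP(N\ge1)>0, \]
then $\|\pi_j(v\otimes w)\|^2\ge e^{-\sqrt m}$ for some $j$ and some unit vectors $v,w$.
\end{prop}

\begin{proof}
Put $H=\bigotimes_j(H_j\oplus\CC)$. Send each factor of $\alpha$, independently and
uniformly at random, to one of three copies of $H$, and fill the corresponding slot
of the other two copies with the unit vector of $\CC$. The average is a
permutation-invariant state $\rho$ on $H^{\otimes3}$. Construct $\rho'$ from $\alpha'$
in the same way. Extend the $\pi_j$ by zero, put $\theta=1/(2\sqrt m)$, and let
\[ G=\prod_j(I+\theta\pi_j)-I\quad\text{on }H\otimes H'. \]
Let $G_1,G_2$ be this operator on the first and on the second copy of $H\otimes H'$.
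In the state $\rho\otimes\rho'$ we have $G_i=(1+\theta)^{N_i}-1$, where $(N_1,N_2)$
is distributed as follows. Draw $N$, and let each of $N$ items count towards $N_1$
with probability $1/9$, towards $N_2$ with probability $1/9$, and otherwise towards
neither.

Put $A=\EE G_1^2$. Since $\EE[G_1\mid N]=(1+\theta/9)^N-1$, for large $m$ we have
\[ A\ge\bigl((1+\theta/9)^{m/4}-1\bigr)^2\,\PP(N\ge m/4)
\ge e^{\sqrt m/40}\,\PP(N\ge m/4)\ge\PP(N\ge1). \]
Furthermore,
\begin{align*}
\EE[G_1^2-G_1G_2\mid N]
&=\Bigl(1+\frac{2\theta+\theta^2}9\Bigr)^N-\Bigl(1+\frac{2\theta}9\Bigr)^N\\
&\le\frac{N\theta^2}9\,\EE[(G_1+1)^2\mid N]
\le\frac1{18}\bigl(\EE[G_1^2\mid N]+\mathbf 1_{N\ge1}\bigr).
\end{align*}
Hence $\EE G_1G_2\ge8A/9$.

Apply Lemma~\ref{lm:KS} to $\rho$ and to $\rho'$, marking the data for $\rho'$ with
primes. Expand the compression of $G$ to the support of $\sigma\otimes\sigma'$ as
$\sum g_{ab}\,x_a\otimes x'_b$. The Cauchy--Schwarz inequality gives
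$\sum g_{ab}^2\le\tr(\sigma\otimes\sigma')G^2=A$, while
$\sum g_{ab}^2\lambda_a\lambda'_b=\EE G_1G_2$. Let $u$ be the sum of the $g_{ab}^2$ with
$a$ and $b$ both good. Then $u+\frac45(A-u)\ge\frac89A$, so $u\ge4A/9$.

Draw $z$ and $z'$ independently, and put
\[ f=\sum_{a,b\text{ good}}g_{ab}f_a(z)f'_b(z'),\qquad
h=\tr(\sigma_z\otimes\sigma'_{z'})G\ge0. \]
Then $\EE fh=u$ and $\EE f^2\le9u$, so $\EE h^2\ge4A/81$. The nonzero eigenvalues of
$G$ are at least $\theta$, so $A\ge\theta\,\EE G_1=\theta\,\EE h$. Hence
$h\ge4\theta/81$ for some $z,z'$. Finally $G\le e^{\sqrt m/2}\sum_j\pi_j$. So some
$\pi_j$ has expectation at least $4\theta e^{-\sqrt m/2}/(81m)\ge e^{-\sqrt m}$ in a
product state, and therefore at a unit product vector.
\end{proof}

\subsection{A grid of split tensors}

Proposition~\ref{prop:Rare} tolerates a loss of $e^{\sqrt m/40}$ on $m$ legs. A
network with $m$ vertices may have norm exponentially small in $m$, which is far too
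costly. The next proposition circumvents this. The total loss $e^W$ is large, but
the loss $L$ incurred in factoring off a few legs is much smaller.

\begin{prop}\label{prop:Grid}
For each integer $t\ge5$ there is a constant $C_1$ with the following property. Let
$M$ be $(n,\epsilon)$-split of order four, with legs of dimension at most $n$ and
$\|M\|^2\ge\delta n$. Let $r\ge2$ be even, let $C_2\ge4t^2C_1$, and put
\[ k=r^t,\qquad W=C_1k\log(1/\delta),\qquad L=\exp\bigl(C_2r^2\log(1/\delta)\bigr). \]
Then there is a contractive tensor $\xi$ with $\|\xi\|^2\ge e^{-W}n$, whose legs
include $0,1,2$ and a set $J$ of further legs with $k/2\le|J|<k$, such that:
\begin{enumerate}
\item the legs $0$ and $1$ have dimension at most $n$;
\item for $S=\{0,1\}$, for $S=\{0,1,2\}$, and for $S=\{0,j\}$ with $j\in J$, we have
$\xi=F^S*_b\xi^S$, where $F^S$ is contractive with legs $S\cup\{b\}$ and
$\|\xi^S\|^2\le L\|\xi\|^2$;
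\item $\|F^{\{0,j\}}\|_\sigma\le\epsilon$ for all $j\in J$.
\end{enumerate}
\end{prop}

\begin{proof}
Call $\|F\|^2/n$ the \emph{density} of a split tensor $F$. By
Lemmas~\ref{lm:Closure} and~\ref{lm:Glue}(4), gluing $F$ to $\ol F$ along a proper set
of at least two legs gives a split tensor whose density is at least the cube of that
of $F$. Starting from Lemma~\ref{lm:Five} and repeatedly doubling along two legs other
than $1,2$, we obtain orders $5,6,8,12,\ldots$. So there is a split tensor $\Theta$ with
at least $4t+3$ legs, two of them of dimension at most $n$, and with density at
least $\delta^a$, where $a$ depends only on $t$. Call these two legs and one more the
\emph{terminals} $0,1,2$. Reserve two further legs for each of the $2t$ signed
coordinate directions.

\emph{Building the grid.} Let $F$ be split of density $\nu$, with disjoint sets of legs
$E_-,E_+$ of size at least two, and with at least one other leg. Form the chain
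$F*_{E_+}\ol F*_{E_-}F*_{E_+}\cdots$ with $2j$ members. It is split; let $a_j$ be its
squared norm. Regard $F$ as a family of matrices $F_i$ from $E_-$ to $E_+$, and put
$\Phi(X)=\sum_iF_iXF_i^*$. Then $a_j=((\Phi^*\Phi)^jI|I)$, so the sequence $(a_j)$ is
log-convex. The chains with two and four members arise by doubling, so
$\nu^3n\le a_1\le n$ and $a_2\ge\nu^9n$. Hence $a_j\ge\nu^{9j}n$.

Apply this with $2j=r$ in each of the $t$ directions in turn, using all the legs
reserved for that direction. The result is a network $\xi_0$ on the grid
$\{1,\ldots,r\}^t$, with $\Theta$ or $\ol\Theta$ at each vertex and with neighbours
joined by \emph{two} strands. It satisfies $\|\xi_0\|^2\ge e^{-W}n$ for $C_1=5^ta$.

\emph{Removing threads.} A \emph{thread} is a path in the grid with at most $tr$
vertices, together with a non-empty set of terminals at its vertices. At each vertex
of a thread, split off the chosen terminals together with the first strand of each
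incident edge of the path. The factors $U$ glue along the path to a contractive tensor
$F$. To \emph{remove} the thread is to replace each of its vertex tensors by the other
factor $V$, leaving the bond as an open leg. The old network is then the gluing of $F$
to the new one along the bonds.

After any family of vertex-disjoint threads has been removed, neighbours are still
joined by their second strand. Every vertex tensor is contractive, has squared norm
at most $n$, and has an open leg. Adding the vertices one at a time in a connected
order, we see from Lemma~\ref{lm:Glue} that the network is contractive with squared
norm at most $n$.

Let $h\ge0$ be maximal such that the removal of some $h$ vertex-disjoint threads
leaves a network $\xi$ with $\|\xi\|^2\ge L^h\|\xi_0\|^2$. Then $L^h\le e^W$, so
$h\le r^{t-2}/(4t^2)$, and these threads cover a set $B$ of at most $r^{t-1}/(4t)$
vertices. By maximality, removing one more thread that avoids $B$ multiplies the
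squared norm by less than $L$.

\emph{Choosing the legs.} Join each ordered pair of vertices by the path that
corrects the coordinates one after another. It has at most $tr$ vertices. A given
vertex lies on at most $tr^{t+1}$ of these paths, so at most $k^2/4$ of them meet $B$.
Hence there is a vertex $o$ from which at least $3k/4$ of the paths avoid $B$. Let
$0,1,2$ be the terminals at $o$. Let $J$ consist of one terminal at the other end of
each of these paths, except the trivial path. For $S=\{0,1\}$ and $S=\{0,1,2\}$, use the
thread with the single vertex $o$. For $S=\{0,j\}$, use the path leading to $j$. In that
case exactly two legs are split off at every vertex, so (3) follows from
Lemma~\ref{lm:Glue}(3).
\end{proof}

\subsection{Two copies of the grid}

\begin{proof}[Proof of Proposition~\ref{prop:Core}]
Lemma~\ref{lm:Trim} with $\eta=\delta/32$ gives a split tensor of density at least
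$\eta^3\delta/2$. After renaming $n$ and $\delta$, it therefore suffices to prove that
$\epsilon\ge c(\delta)$ for every $M$ as in Proposition~\ref{prop:Grid}.

Fix $t\ge5$ with $t/(t-4)\le1+\gamma$ and apply that proposition; we choose $r$ at the
end. Put $m=|J|$ and $w=1+\lceil\log_2(16ke^W)\rceil$. Take $C_2$ so large, depending
only on $t$, that $L\ge24kw^6$ for all $r$ and $\delta$. Write $\psi=\xi/\|\xi\|$ and
$\psi^S=\xi^S/\|\xi\|$, so that $\|\psi^S\|^2\le L$. We abbreviate the superscript
$\{0,j\}$ to $j$. Let $\alpha$ be the marginal of $\psi^{\{0,1,2\}}$ on $J$, scaled to
have trace one, and let $\alpha_j$ be the marginal of $\alpha$ on the leg $j$. We will
apply Proposition~\ref{prop:Rare} to $\alpha\otimes\ol\alpha$.

\emph{Choosing a scale.} Let $\gamma_j$ be the marginal of $\alpha_j^{1/2}F^j$ on leg
$0$, and let $\beta_j$ be the marginal of $\psi^j$ on leg $1$. Then $\tr\gamma_j\le1$,
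because $F^j$ is contractive, and $\tr\beta_j\le L$. So the operators
\[ \tau_0=I/n+\sum_{j\in J}\gamma_j,\qquad\tau_1=I/n+\sum_{j\in J}\beta_j/L \]
on the legs $0$ and $1$ have trace at most $k$ and eigenvalues at least $1/n$. The
eigenvectors of $\tau_i$ with eigenvalue above $16ke^W/n$ span at most $\|\xi\|^2/16$
dimensions. As $\xi$ is contractive, they carry at most $1/16$ of the squared norm of
$\psi$. The other eigenvalues lie in $w$ dyadic intervals. Hence there are spectral
projections $X_i$ of $\tau_i$, for intervals $[\lambda_i,2\lambda_i)$, such that
\[ \phi=(X_0\otimes X_1)\psi\quad\text{satisfies}\quad\|\phi\|^2\ge1/(2w^2). \]
Put $\lambda=\max(\lambda_0,\lambda_1)$. One of $X_0,X_1$ has rank at most $k/\lambda$,
so
\[ \|\phi_{\{0,1\}}\|_1^2\le\|(X_0\otimes X_1)F^{\{0,1\}}\|^2\,\|\psi^{\{0,1\}}\|^2
\le kL/\lambda. \]
By Lemma~\ref{lm:Glue}(4), the tensor $\Xi=\phi*_{\{0,1\}}\ol\phi$ satisfies
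\begin{equation}\label{eq:Xi}
\|\Xi\|^2\ge\frac{\lambda}{8w^6kL}\ge\frac\lambda{L^2}.
\end{equation}

\emph{Defining the projections.} Write $j'$ for the copy of the leg $j$ in $\ol\phi$.
The flattening $\Xi_{\{j,j'\}}$ is the matrix product $A_jB_j$, taken over the two
bonds, of
\[ A_j=(X_0F^j)*_0\ol{X_0F^j}\quad\text{and}\quad B_j=(X_1\psi^j)*_1\ol{X_1\psi^j}. \]
Since $X_0\gamma_jX_0\le2\lambda I$ and $X_1\beta_jX_1\le2L\lambda I$, the identity in
Lemma~\ref{lm:Glue}(4) gives
\begin{align}
\|B_j\|^2&=\tr(X_1\beta_jX_1)^2\le2L^2\lambda,\label{eq:B}\\
\tr\bigl((\alpha_j\otimes\ol\alpha_j)A_jA_j^*\bigr)
&=\tr(X_0\gamma_jX_0)^2\le2\lambda.\label{eq:A}
\end{align}
Let $\pi_j$ be the spectral projection of $A_jA_j^*$ for the eigenvalues that are at
least $1/(4L^4)$. Then $\pi_j\le4L^4A_jA_j^*$. By Lemma~\ref{lm:Glue}(3), all unit
vectors $v,v'$ satisfy
\begin{equation}\label{eq:Product}
\|\pi_j(v\otimes v')\|^2\le4L^4\epsilon^2.
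\end{equation}

\emph{Comparing probabilities.} Let $N=\sum_j\pi_j$. In the state
$\alpha\otimes\ol\alpha$, inequality \eqref{eq:A} gives
\[ \PP(N\ge1)\le8kL^4\lambda. \]
On the other hand, \eqref{eq:B} and \eqref{eq:Xi} give
$\|(I-\pi_j)\Xi\|^2\le\lambda/(2L^2)\le\|\Xi\|^2/2$. So $N$ has mean at least $m/2$ in
the unit vector $\Xi/\|\Xi\|$. As $N\le m$, the spectral projection $E$ for $N\ge m/4$
satisfies
\[ \|E\Xi\|^2\ge\|\Xi\|^2/3\ge\lambda/(3L^2). \]
Put $F=(X_0\otimes X_1)F^{\{0,1,2\}}$. The tensor $\Xi$ is obtained from
$\psi^{\{0,1,2\}}\otimes\ol{\psi^{\{0,1,2\}}}$ by applying $F*_{\{0,1\}}\ol F$, as a map
from the two bonds to the legs $2,2'$. This map has operator norm at most $1$, by
Lemma~\ref{lm:Glue}(2), and it does not touch the legs on which $E$ acts. Therefore
$\|E\Xi\|^2\le L^2\,\PP(N\ge m/4)$, and
\[ \PP(N\ge m/4)\ge\frac\lambda{3L^4}\ge L^{-9}\,\PP(N\ge1). \]

\emph{Choosing $r$.} Let $r$ be the least even integer with
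$r^{t/2-2}\ge C_3\log(1/\delta)$. If $C_3$ is large in terms of $t$, then $m\ge m_0$ and
$L^9\le e^{\sqrt m/40}$, because $m\ge r^t/2$. Proposition~\ref{prop:Rare} and
\eqref{eq:Product} now give $4L^4\epsilon^2\ge e^{-\sqrt m}$, whence
$\epsilon\ge e^{-\sqrt k}$. Since $\sqrt k=r^{t/2}\le C\log^{t/(t-4)}(1/\delta)$, this
proves $\epsilon\ge c(\delta)$.
\end{proof}

\section{Higher-order tensors}\label{sec:Higher}

\subsection{Long diagonals}

\begin{proof}[Proof of part (2) of the Main Theorem]
By \eqref{eq:Restrict}, every $\delta n/(2d)$-restriction of $T$ is $n$-thin with
squared norm at least $\delta n/2$. By Lemma~\ref{lm:Greedy}, it therefore suffices to
show that the hypotheses imply $\|T\|_\sigma\ge c(\delta)$. For this it is enough to
find two legs and orthonormal systems $a_i,b_i$ on them, of length at least
$\delta n/48$, with $\|T(a_i,b_i)\|\ge c(\delta)$. Indeed, Lemma~\ref{lm:Pinch} then
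applies with $R_i=E_i=T(a_i,b_i)$, and $\|E_i\|_\sigma\le\|T\|_\sigma$.

Let $d=4$. Take two vectors from Proposition~\ref{prop:Core}, restrict their legs to
their orthogonal complements, and repeat. By \eqref{eq:Restrict}, the squared norm
stays at least $\delta n/2$ as long as at most $\delta n/8$ steps have been made. At
least a sixth of the steps use the same pair of legs, and these give the required
systems. This settles $d=4$.

If $d>4$, merge the legs $4,\ldots,d$. The case just proved gives a
$c(\delta)$-diagonal of length at least $\delta n/8$, and we use its vectors on the legs
$1$ and $2$.
\end{proof}

\subsection{Approximation by sums of odeco and udeco tensors}

Subtracting diagonals one after another does not preserve contractivity, so part (1)
does not follow by iterating part (2). We prove a dual statement instead, in which $R$
need not be contractive.

\begin{prop}\label{prop:Dual}
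Let $T$ be $n$-thin of order $d\ge4$. If $\|R\|^2\le n$ and $|(T|R)|\ge\delta n>0$, then
$R$ has an $\exp(-\delta^{-C})$-diagonal of length $\lfloor\delta^2n/(4d)\rfloor+1$.
\end{prop}

\begin{proof}
If $P$ is a $\delta^2n/(4d)$-restriction, then $|(T|PR)|=|(PT|R)|\ge\delta n/2$ by
\eqref{eq:Restrict}. So by Lemma~\ref{lm:Greedy} it suffices to prove that
$\|R\|_\sigma\ge\exp(-\delta^{-C})$.

The matrix $R_{\{d\}}$ has at most $\delta^2n/4$ singular values above $2/\delta$.
Projecting them away on leg $d$ changes $(T|R)$ by at most $\delta n/2$. After
multiplying $R$ by $\delta/2$ and replacing $\delta$ by $\delta^2/4$, we may thus assume
that $R_{\{d\}}$ has operator norm at most $1$.

\emph{Inserting a split operator.} Apply Lemma~\ref{lm:Trim} to $T$, with the legs
$4,\ldots,d$ merged and with $\eta_0=\delta^2/1600$. This gives $T^\circ$ with
$\|T-T^\circ\|\le\delta\sqrt n/10$, such that $\eta_0T^\circ$ is $(N,1)$-split for
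$N=n/\eta_0$. Let $\Theta$ be the tensor that Lemma~\ref{lm:Five} attaches to
$\eta_0T^\circ$, with legs $1,2,p,q,s$. Regard it as a matrix with rows indexed by
$\{1,2\}$, and put $H=\Theta\Theta^*$, so that $0\le H\le I$.

Let $\Pi$ be the spectral projection of $H$ for $[0,\eta)$. Since
$\|\Theta\|_1\le N$, we have $\|\Pi\Theta\|^2\le\sqrt\eta\,N$, and Lemma~\ref{lm:Five}
gives $\|\Pi T^\circ\|^2\le\eta^{1/12}\eta_0^{-3}n$. So for a suitable $\eta=\delta^C$ we
have $\|\Pi T\|\le\delta\sqrt n/5$. With $l=\lceil\eta^{-1}\log(5/\delta)\rceil$ it
follows that $\|(I-H)^lT\|\le2\delta\sqrt n/5$. Expanding $I-(I-H)^l$ by the binomial
theorem, we find $j\in\{1,\ldots,l\}$ with
\[ |(H^jT|R)|\ge2^{-l-1}\delta n=:\delta_1N,\qquad\delta_1\ge\exp(-\delta^{-C}). \]

\emph{Passing to order four.} Put $\Theta'=\Theta^*H^{j-1}$, $T'=\Theta'T$ and
$R'=\Theta^*R$. The last two tensors have legs $p,q,s,3,\ldots,d$, and
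$|(T'|R')|\ge\delta_1N$. Glue $T'$ to $\ol{R'}$ along all legs except $s$ and $d$. The
result $M$ has four legs: $s,d$ from $T'$, and $s',d'$ from $\ol{R'}$.

By Lemma~\ref{lm:Closure}, $\Theta'$ and $\Lambda=\Theta'*_{\{p,q\}}\ol{\Theta^*}$ are
$(N,1)$-split, and $T'$ is $N$-thin. Glue $T$ to the legs $1,2$ of $\Lambda$ that come
from $\Theta'$. By the same lemma the result $F$ is $N$-thin. Its legs are
$1,\ldots,d,s,s'$, where $1,2$ now come from $\ol{\Theta^*}$. The tensor $M$ is obtained
from $F$ by merging the legs $1,\ldots,d-1$ and applying $\ol R_{\{d\}}$ to them. Hence
$M$ is $N$-thin.

To bound $\|M\|$ from below, regard $T'$ and $R'$ as matrices with rows indexed by
$\{s,d\}$, so that $M=T'R'^*$. Let $T'=\sum_i\sigma_iu_iv_i^*$ be a singular value
decomposition, and put $x_i=|u_i^*R'v_i|$. Then $\sum\sigma_i\le N$, $\sum x_i^2\le N$,
and $\sum\sigma_i^2x_i^2\le\|M\|^2$. H\"older's inequality gives
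\[ \delta_1N\le\sum_i\sigma_ix_i\le\|M\|^{1/2}N^{3/4}, \]
that is, $\|M\|^2\ge\delta_1^4N$.

By part (2) of the Main Theorem over $\CC$, with $\gamma=1$, the tensor $M$ has an
$\exp(-\delta^{-C})$-diagonal of length at least $\delta_1^4N/8$. Its entries have the
form $(F(a_i,b_i,w_i)|R_i)$. Here $a_i,b_i,w_i$ are orthonormal systems on the legs
$s,s',d$, and $R_i$ is the contraction of $R$ with a unit vector on leg $d$. So
$\|R_i\|\le1$ and $\|R_i\|_\sigma\le\|R\|_\sigma$. Lemma~\ref{lm:Pinch}, with $m=d-1$,
yields $\|R\|_\sigma\ge\exp(-\delta^{-C})$.
\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
Let $\mathcal A$ be the compact set of odeco/udeco tensors with at most $n$ terms, all
of norm one; it includes $0$. The diagonal in Proposition~\ref{prop:Dual} has length at
most $n$, since $n\ge1$. So there is an $a\in(0,1]$ with $a\ge\exp(-\delta^{-C})$ such
that, whenever $\|R\|^2\le n$ and $|(T|R)|\ge\delta n/4$, some $U\in\mathcal A$ has
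$(R|U)\ge an$.

Put $B=2/a$. Let $S$ be the point of the convex hull of $B\mathcal A$ nearest to $T$,
and let $R=T-S$. Then $\|R\|\le\|T\|\le\sqrt n$, and every $U\in\mathcal A$ satisfies
\[ B\operatorname{Re}(R|U)\le\operatorname{Re}(R|S)
=\operatorname{Re}(R|T)-\|R\|^2\le n. \]
Taking $U=0$ shows that $|(T|R)|\ge\|R\|^2$. If $\|R\|^2\ge\delta n/4$, then some $U$
makes the left-hand side at least $2n$, a contradiction. So $\|T-S\|^2<\delta n/4$.

Write $S=B\,\EE U$ for a random $U\in\mathcal A$, and take $q=\lceil4B^2/\delta\rceil$
independent copies $U_i$. The tensors $S_i=(B/q)U_i$ have terms of norm at most one, and
$\EE\|S-\sum_iS_i\|^2\le B^2n/q\le\delta n/4$. Some choice of the $U_i$ therefore gives
the required approximation.
\end{proof}

\begin{re}\label{re:Six}
Lemma~\ref{lm:Greedy} respects symmetry if we take $P_1=\cdots=P_d$. For a symmetric
tensor, polarisation lets us choose each term as $v^{\otimes d}$, at the cost of a factor
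depending on $d$. For an alternating tensor, the $d$ vectors of a term may be taken
orthonormal. We then remove all $d$ of them at each step, which divides the guaranteed
length by $d$. In the last proof we can thus let $\mathcal A$ consist of symmetrically or
alternatingly odeco/udeco tensors, since $R$ then has the same symmetry as $T$.
\end{re}

\section{Polynomial invariants}\label{sec:Invariants}

We use the following theorem of Lempel, Even and Cederbaum \cite{LEC}. If $st$ is an
edge of a $2$-connected graph, then the vertices can be ordered with $s$ first and $t$
last, so that every other vertex has both an earlier and a later neighbour.

\begin{lm}\label{lm:Network}
Let $X$ be a non-empty, proper, connected set of vertices in a $2$-connected graph $G$.
Place a contractive tensor at each vertex of $X$, with one leg for each incident edge of
$G$, and glue along the edges inside $X$. The resulting tensor $T^X$ is contractive. If
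all vertex tensors have squared norm at most $n$, then so does $T^X$.
\end{lm}

\begin{proof}
Divide the legs of $T^X$ into non-empty sets of inputs and outputs. Replace the
complement of $X$ by two adjacent vertices $s,t$, attaching the inputs to $s$ and the
outputs to $t$. The new graph is $2$-connected: it stays connected on deleting $s$ or $t$
because $X$ is connected, and on deleting $x\in X$ because $G-x$ is connected. Order its
vertices as above. This writes the flattening of $T^X$ as a product of flattenings of the
vertex tensors, each tensored with an identity.

For the norm bound we may assume $|X|\ge2$. Identify the whole complement of $X$ to one
vertex $t$, and let $s\in X$ be a neighbour of $t$. The ordering now shows that $T^X$ is
obtained from the tensor at $s$ by applying maps of operator norm at most $1$.
\end{proof}

Taking $X$ to be the complement of one vertex gives $|Z_G(T)|\le\|T\|^2$ and
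$|Q(T)|\le\|T\|^2$.

\subsection{The cube}

\begin{proof}[Proof of Theorem~\ref{thm:Cube}]
Allow a different tensor $T_x$ at each vertex $x$, conjugated when $x$ is odd. Cutting
the cube in any direction writes the value of the network as an inner product of its two
halves. Hence $Q(T)\ge0$. Applying the Cauchy--Schwarz inequality once in each direction,
as for Gowers norms, bounds the modulus of the value by $\prod_xQ(T_x)^{1/2^d}$.

A $c$-diagonal of length $r$ gives an odeco/udeco tensor $S$ with $r$ terms of norm one and
$(T|S)\ge cr$. With $T$ at the origin and $S$ elsewhere, the value of the network is
$(T|S)$, while $Q(S)=r$. So $Q(T)\ge c^{2^d}r$.

Conversely, put $n=\|T\|^2$ and $X=\{0,1\}^d\setminus\{0\}$. Then
$Q(T)=(T|\ol{T^X})$. For a non-empty proper set $S$ of directions, divide $X$ into the
vertices whose support meets $S$ and the rest. Both parts are connected, and the first
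carries exactly the open legs in $S$. By Lemma~\ref{lm:Network}, $T^X$ is contractive and
its flattening along $S$ is a product of two matrices of norm at most $\sqrt n$. So $T^X$
is $n$-thin. Now apply Proposition~\ref{prop:Dual} to $\ol{T^X}$, with $R=T$.
\end{proof}

\subsection{Tensors of order three}\label{sec:Three}

Non-planarity enters through a theorem of Thomassen \cite{Tho}, conjectured by Kelmans:
every $3$-connected non-planar graph with at least six vertices contains a cycle with
three pairwise crossing chords.

\begin{proof}[Proof of Theorem~\ref{thm:Planar}(1)]
Choose such a cycle, with chords $uv,pp',qq'$ whose ends occur in the cyclic order
$u,p,q,v,p',q'$. Deleting $u$ and $v$ from the cycle leaves two paths. The first runs from
a neighbour $y_1$ of $u$, through $p$ and $q$, to a neighbour $y_3$ of $v$. The second runs
from a neighbour $y_4$ of $v$, through $p'$ and $q'$, to a neighbour $y_2$ of $u$.

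Put $n=\|T\|^2$ and $s=\delta^2n/192$, and let $P$ be an $s$-restriction. By
Lemma~\ref{lm:Greedy} it suffices to show that $\epsilon:=\|PT\|_\sigma\ge c(\delta)$.
Replace $T$ by $PT$ at the four vertices $y_i$. By \eqref{eq:Restrict} and
Lemma~\ref{lm:Network}, this changes the value of the network by at most
$4\sqrt{3sn}=\delta n/2$. So the new value $Z$ satisfies $|Z|\ge\delta n/2$, and in
particular $\epsilon>0$.

The graph $G-u-v$ is connected. Let $B$ be its tensor, with leg $i$ at $y_i$, regarded as a
matrix with rows indexed by $\{1,2\}$. By Lemma~\ref{lm:Network} it is contractive with
$\|B\|^2\le n$. Put $M=BB^*B$, which is contractive as well. We verify three properties.

First, $M$ is $n$-thin. We have $\|M_{\{1,2\}}\|_1\le\|B\|^2\le n$. The two paths above are
disjoint, and join $y_1$ to $y_3$ and $y_2$ to $y_4$. Extend them to a partition of $G-u-v$
into two connected sets. This gives $B=U*V$, where $U$ carries the legs $1,3$ and $V$ the
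legs $2,4$, and both are contractive of squared norm at most $n$. Then $M$ is the gluing of
the chain $U*\ol U*U$ to the chain $V*\ol V*V$. By Lemma~\ref{lm:Glue}(1), it follows that
$\|M_{\{1,3\}}\|_1\le n$. The chords $pp'$ and $qq'$ give disjoint paths from $y_1$ to $y_4$
and from $y_3$ to $y_2$, so $\|M_{\{1,4\}}\|_1\le n$ in the same way. Finally, cutting off
the vertex that carries leg $i$ writes $M_{\{i\}}$ as a product of two matrices. The graph
$G-u-v-y_i$ has at most two components, each adjacent to $y_i$, and so each containing one
of its two remaining neighbours. If it is connected, then both matrices have norm at most
$\sqrt n$. To avoid distinguishing cases, we use instead the following bound, which always
holds. Say $i=1$, and write $M$ as the gluing of the first copy of $B$ to $B^*B$. Cut the
network of $M$ between the first copy of $U$ and the rest; both sides are contractive of
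squared norm at most $n$, because the rest is obtained from $B^*B$ by gluing on $V$ along one
leg. The first copy of $U$ carries leg $1$ and no other open leg of $M$. Hence
$\|M_{\{1\}}\|_1\le n$, and similarly for the other legs.

Second, $\|M\|^2\ge(\delta/2)^6n$. Indeed, $Z$ is the pairing of $B$ with the tensor of
$\{u,v\}$. As a matrix, the latter has operator norm at most $1$ and nuclear norm at most
$n$. H\"older's inequality for Schatten norms gives
$|Z|\le(\tr(B^*B)^3)^{1/6}n^{5/6}$, and $\tr(B^*B)^3=\|M\|^2$.

Third, $\mu(M)\le\epsilon$. Contract leg $i$ with a unit vector $a$. The tensor at $y_i$
becomes a matrix of operator norm at most $\epsilon$. Deleting the corresponding edge from
$G$ leaves a $2$-connected graph, so $B(a)/\epsilon$ is contractive by
Lemma~\ref{lm:Network}. By Lemma~\ref{lm:Glue}(2), so is $M(a)/\epsilon$. Hence
$\|M(a,b)\|\le\epsilon$ for every unit vector $b$ on another leg.

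Proposition~\ref{prop:Core} now gives $\epsilon\ge c(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Planar}(2)]
On the space of real symmetric $m\times m$ matrices, with inner product $\tr(xy)$, consider
the symmetric tensor
\[ T_m(x,y,z)=m^{-1/2}\tr(xyz). \]
Clearly $\|T_m\|_\sigma\le m^{-1/2}$. Left multiplication by $x$ on the space of all
$m\times m$ matrices has Euclidean norm $\sqrt m\,\|x\|$. So $T_m$ is contractive, and
therefore $m^2$-thin.

An orthonormal basis $(b)$ of the symmetric matrices satisfies
\[ \sum_b b_{ij}b_{kl}=\tfrac12(\mathbf 1_{i=k,\,j=l}+\mathbf 1_{i=l,\,j=k}). \]
If $G$ has $\nu$ vertices, expanding each edge in this way writes $Z_G(T_m)$ as
$2^{-e}m^{-\nu/2}$ times a sum of terms $m^f$, where $f$ counts closed index loops. In the
term given by a planar embedding, $f$ is the number of faces, which is $2+\nu/2$. Thus
\[ Z_G(T_m)\ge2^{-e}m^2\ge2^{-e}\|T_m\|^2, \]
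and it remains to take $m>\epsilon^{-2}$.
\end{proof}

For $G=K_4$ the last computation also gives $\|T_m\|^2\ge m^2/64$. So $T_m$ is $m^2$-thin
of density at least $1/64$, while its spectral norm tends to zero. This shows that the Main
Theorem fails in order three.

\section{Concluding remarks}\label{sec:Concluding}

We have shown that orthogonal decomposability is forced, up to constants independent of the
dimension, by thin flattenings in order at least four and by non-planar invariants in order
three. Three questions are left open.

First, are the bounds polynomial? In part (2) of the Main Theorem we miss this only by the
$\gamma$ in the exponent, which comes from the length of the paths in the grid. In part (1)
the gap is larger. The exponential loss occurs in the binomial expansion in the proof of
Proposition~\ref{prop:Dual}, and we know of no example that requires it.

Second, what does a large \emph{planar} invariant imply? The tensors $T_m$ come from matrix
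algebras, and in \cite{BDHR} odeco tensors come from commutative semisimple algebras. This
suggests that a contractive tensor of order three with $Q(T)\ge\delta\|T\|^2$ should correlate
with the suitably normalised structure tensor of a semisimple associative algebra. That would
be a linear counterpart of the theorem of Gowers and Long. Our method does not give it, since
it needs a grid of dimension at least five.

Third, our normalisation measures all singular values against the largest one. It would be
useful to have a version that treats all scales at once, for instance one whose only hypothesis
is that the von Neumann entropies of the marginals of a unit tensor differ by a bounded amount.

\begin{thebibliography}{BCFJS}

\bibitem[AGHKT]{AGHKT} A.~Anandkumar, R.~Ge, D.~Hsu, S.~Kakade and M.~Telgarsky,
\emph{Tensor decompositions for learning latent variable models}, J. Mach. Learn. Res.
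\textbf{15} (2014).

\bibitem[AY]{AY} A.~Auddy and M.~Yuan, \emph{Perturbation bounds for (nearly) orthogonally
decomposable tensors}, arXiv:2007.09024.

\bibitem[BCFJS]{BCFJS} H.~Barnum, C.~Caves, C.~Fuchs, R.~Jozsa and B.~Schumacher,
\emph{Noncommuting mixed states cannot be broadcast}, Phys. Rev. Lett. \textbf{76} (1996).

\bibitem[BDS]{BDS} B.~Biaggi, J.~Draisma and T.~Seynnaeve, \emph{On the quadratic equations for
odeco tensors}, arXiv:2206.01521.

\bibitem[BDHR]{BDHR} A.~Boralevi, J.~Draisma, E.~Horobe\c{t} and E.~Robeva, \emph{Orthogonal and
unitary tensor decomposition from an algebraic perspective}, arXiv:1512.08031.

\bibitem[BCY]{BCY} F.~Brand\~ao, M.~Christandl and J.~Yard, \emph{Faithful squashed
entanglement}, Comm. Math. Phys. \textbf{306} (2011).

\bibitem[Buc]{Buc} J.~Buczy\'nski, \emph{Cactus barriers}, arXiv:2602.11309.

\bibitem[EKPS]{EKPS} W.~Evans, C.~Kenyon, Y.~Peres and L.~Schulman, \emph{Broadcasting on trees
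and the Ising model}, Ann. Appl. Probab. \textbf{10} (2000).

\bibitem[FC]{FC} B.~Fert\'e and X.~Cao, \emph{Solvable model of quantum-Darwinism-encoding
transitions}, Phys. Rev. Lett. \textbf{132} (2024).

\bibitem[FL]{FL} S.~Friedland and L.-H.~Lim, \emph{Nuclear norm of higher-order tensors},
arXiv:1410.6072.

\bibitem[GKS]{GKS} A.~Gadde, V.~Krishna and T.~Sharma, \emph{New multipartite entanglement
measure and its holographic dual}, Phys. Rev. D \textbf{106} (2022).

\bibitem[Gow]{Gow} W.~T.~Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal.
\textbf{11} (2001).

\bibitem[GL]{GL} W.~T.~Gowers and J.~Long, \emph{Partial associativity and rough approximate
groups}, arXiv:1904.08732.

\bibitem[tH]{tH} G.~'t~Hooft, \emph{A planar diagram theory for strong interactions}, Nuclear
Phys. B \textbf{72} (1974).

\bibitem[Hu]{Hu} S.~Hu, \emph{Relations of the nuclear norms of a tensor and its matrix
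flattenings}, arXiv:1412.2443.

\bibitem[JMZ]{JMZ} B.~Jiang, S.~Ma and S.~Zhang, \emph{Low-M-rank tensor completion and robust
tensor PCA}, arXiv:1501.03689.

\bibitem[Kem]{Kem} J.~Kempe, \emph{Multiparticle entanglement and its applications to
cryptography}, Phys. Rev. A \textbf{60} (1999).

\bibitem[KS]{KS} H.~Kesten and B.~Stigum, \emph{Additional limit theorems for indecomposable
multidimensional Galton--Watson processes}, Ann. Math. Statist. \textbf{37} (1966).

\bibitem[Kit]{Kit} A.~Kitaev, \emph{Almost-idempotent quantum channels and approximate
$C^*$-algebras}, arXiv:2405.02434.

\bibitem[Koi]{Koi} P.~Koiran, \emph{Orthogonal tensor decomposition and orbit closures from a
linear algebraic perspective}, arXiv:1905.05094.

\bibitem[LEC]{LEC} A.~Lempel, S.~Even and I.~Cederbaum, \emph{An algorithm for planarity testing
of graphs}, in: Theory of Graphs (Rome, 1966), Gordon and Breach, 1967.

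\bibitem[MHG]{MHG} C.~Mu, D.~Hsu and D.~Goldfarb, \emph{Successive rank-one approximations for
nearly orthogonally decomposable symmetric tensors}, arXiv:1705.10404.

\bibitem[NW]{NW} S.~Nezami and M.~Walter, \emph{Multipartite entanglement in stabilizer tensor
networks}, Phys. Rev. Lett. \textbf{125} (2020).

\bibitem[Pet]{Pet} G.~Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets
in groups}, Combinatorica \textbf{32} (2012).

\bibitem[Pis]{Pis} G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey},
S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique.

\bibitem[Rob]{Rob} E.~Robeva, \emph{Orthogonal decomposition of symmetric tensors},
arXiv:1409.6685.

\bibitem[Tho]{Tho} C.~Thomassen, \emph{A refinement of Kuratowski's theorem}, J. Combin. Theory
Ser. B \textbf{37} (1984).

\bibitem[WDFS]{WDFS} M.~Wang, K.~Dao Duc, J.~Fischer and Y.~S.~Song, \emph{Operator norm
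inequalities between tensor unfoldings on the partition lattice}, arXiv:1603.05621.

\end{thebibliography}

\end{document}
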